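\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\newcommand{\tind}{\widetilde{\ind}\,}

\title{\bf The Index Defect Formula for Arbitrary Coverings and the Exact Range of Its Values}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Savin and Sternin computed the index defect of the Atiyah--Patodi--Singer problem on a manifold whose boundary is a regular covering. We prove an index defect formula for every finite covering, and we find the exact set of its values in every dimension and for every number of sheets. For Dirac operators, both results extend to boundaries fibred with even-dimensional fibres. The Euler characteristic of the fibre then replaces the number of sheets.
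\end{abstract}

\section*{Introduction}

Let $M$ be a smooth compact manifold of dimension $d\ge2$, and let $\pi:\partial M\to X$ be an $n$-sheeted covering. Manifolds need not be connected or orientable. We call an elliptic first-order differential operator $D$ on $M$ \emph{lifted} if, in a collar $\partial M\times[0,1)$ and up to bundle isomorphisms,
\[
D=\partial_t+A,\qquad A=\pi^*A_0,
\]
where $A_0$ is a self-adjoint elliptic operator in a bundle $E_0$ over $X$. Let $\Pi_+$ be the non-negative spectral projection of $A$, and let $\eta(A)=\frac12(\eta_A(0)+\dim\ker A)$. We study the homotopy invariant
\[
\tind D=\ind(D,\Pi_+)+\eta(A)-n\,\eta(A_0)\in\R/n\Z
\]
introduced by Savin and Sternin \cite{SS1}.

\textbf{1. Arbitrary coverings.} For a trivial covering, $\tind D$ is given by the mod $n$ index theorem of Freed and Melrose \cite{FM} (see also \cite{Hi,Ro}). The main theorem of \cite{SS1} (Theorem 5.1 there; see also the survey \cite{SS2}) expresses $\tind D$ through the principal symbol when $\pi$ is the quotient by a free action of a finite group. Regularity is used there to map $M$ into the total space of a universal bundle.

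We define a topological index with values in $\Q/n\Z$ without any group action. It is an $e$-invariant of the symbol, obtained by attaching one cell to a Thom space. We prove that
\[
\tind D=\ind_t[\sigma(D)]
\]
for \emph{every} finite covering and every lifted operator (Theorem \ref{main}).

\textbf{2. The values of the invariant.} The formula in \cite{SS1} shows that $\tind D$ is rational. We determine which rational numbers occur. Let
\[
\mu_k=\prod_{p\ \mathrm{prime}}p^{\lfloor k/(p-1)\rfloor}=2,\ 12,\ 24,\ 720,\ \dots
\]
be the Todd denominators. For a finite group $G$, let $\mu_k(G)$ be the same product over the primes dividing $|G|$. For fixed $d$ and $n\ge2$, the set of all values of $\tind$ is exactly
\[
\frac1{\mu_k(S_n)}\Z\Big/n\Z\quad\text{if }d=2k,\qquad\qquad
\frac{n}{2^k\gcd(n,2)}\Z\Big/n\Z\quad\text{if }d=2k+1
\]
(Theorems \ref{even} and \ref{odd}). Thus the denominators have a bound depending only on the dimension. For $d=2k$ and regular coverings whose group $G$ has abelian Sylow subgroups, the exact denominator is
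\[
\mu_k(G)\big/\gcd\bigl(\mu_k(G),\,|G|/\exp G\bigr)
\]
(Theorem \ref{regular}). Non-regular coverings therefore produce new values. For $d=4$ and $n=3$, regular coverings give the $9$ elements of $\frac13\Z/3\Z$, whereas arbitrary coverings give the $36$ elements of $\frac1{12}\Z/3\Z$.

\textbf{3. Fibred boundaries.} Our topological index is also defined when $\pi$ is a fibre bundle with even-dimensional fibres of Euler characteristic $n$. For Dirac operators we prove the defect formula in the adiabatic limit. If $\dim X=2k-1$ and the fibres have positive dimension, the set of values is exactly $\mu_k^{-1}\Z/n\Z$ (Theorem \ref{fibred}).

Several ideas used below are classical. The relation between $\eta$-invariants and $e$-invariants goes back to \cite{APS2} and is developed in \cite{Bu}. Our weighted trace is modelled on Atiyah's $L^2$-index theorem \cite{At}, and the reduction to signature operators follows \cite{ABP}. The upper bound for denominators comes from Adams' integrality theorem \cite{Ad}. Related integrality results for geometric operators appear in \cite{CS}, and lens spaces were studied from this point of view in \cite{Za,Gi1}. In odd dimensions we use \cite{SS3} and an example of Gilkey \cite{Gi2}. The adiabatic limits in Subsec.~3 are of the type considered in \cite{Bi,MZ}, where they yield Riemann--Roch formulae for flat bundles modulo $\Q$.

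The paper is organized as follows. Section 1 defines the topological index and bounds its denominators. Section 2 proves an auxiliary index theorem with values in $\Q$. The defect formula is deduced in Section 3, and its values are computed in Section 4. Section 5 treats fibrations.

Two limitations remain. For fibres of positive dimension we treat only Dirac operators. For a fixed deck group with a non-abelian Sylow subgroup, we obtain upper and lower bounds for the denominator, whose ratio is bounded independently of the dimension.

\section{The topological index}

In this section $\pi:\partial M\to X$ is a fibre bundle whose fibres are closed manifolds of even dimension $f$ and Euler characteristic $n$. Coverings are the case $f=0$. We use $K$-theory with compact supports and identify tangent with cotangent bundles.

\textbf{1. The difference element.} Let $V$ be the vertical tangent bundle, and fix a splitting $TM|_{\partial M}=\R\oplus\pi^*TX\oplus V$. Embed $X$ in $\R^{L-1}=\partial\R^L_+$, with $L$ large and with normal bundle $\nu_X$. Choose a fibrewise linear injection $\iota:TM\to\R^L$ which is given on $\R\oplus\pi^*TX$ by the embedding $\R_+\times X\subset\R^L_+$ and which maps $V$ into $\pi^*\nu_X$. For large $L$ these choices exist and are unique up to homotopy.

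Let $\nu$ be the orthogonal complement of $\iota(TM)$. Then $\nu|_{\partial M}\oplus V=\pi^*\nu_X$, and we obtain a proper map and a space
\[
g:\nu|_{\partial M}\longrightarrow\nu_X,\qquad \bar\nu=\nu\cup_g\nu_X .
\]
The total spaces of $\nu$ and $\nu_X$ inherit orientations from $\R^L$ and $\R^{L-1}$. \emph{The degree of $g$ is $n$.} Indeed, the preimages of a generic $v\in\nu_{X,x}$ correspond to the zeros of the vector field $\mathrm{pr}_Vv$ on $\pi^{-1}(x)$. The local degree at a zero is the sign of $\det(-\nabla\,\mathrm{pr}_Vv)$. Since $f$ is even, the Poincar\'e--Hopf theorem gives the claim.

An elliptic symbol $\sigma$ on $M$ is \emph{lifted} if over $\partial M$ it is identified with the product of an elliptic symbol $\sigma_0$ on $\R\oplus TX$ and the symbol of the fibrewise Euler operator. Write
\[
\nu\times\R^L=TM\oplus(\nu\otimes\C),\qquad \nu_X\times\R^L=\R\oplus TX\oplus(\nu_X\otimes\C),
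\]
where the normal vectors lying in $\R^L$ form the imaginary part. Let $\lambda_\nu$ and $\lambda_{\nu_X}$ be the Thom complexes of the complexified bundles. The Thom complex of $V\otimes\C$ restricts on $iV$ to the Euler symbol. Hence $\sigma\lambda_\nu=(g\times1)^*(\sigma_0\lambda_{\nu_X})$ over $\partial M$, and the two complexes glue to an element
\[
[\sigma]\in K(\bar\nu\times\R^L).
\]
For a covering, let $\overline M$ and $\overline{T^*M}$ be obtained by identifying the points of each fibre of $\pi$. Then $\bar\nu$ is a vector bundle over $\overline M$, and $[\sigma]$ corresponds under the Thom isomorphism to the element of $K(\overline{T^*M})$ used in \cite{SS1}.

\textbf{2. Definition of the index.} Let $B^L$ be the one-point compactification of $\R^L_+$, and let $\kappa:\partial B^L\to\nu_X^+$ be the Pontryagin--Thom collapse. Put
\[
Z_M=\bar\nu^+\cup_\kappa B^L .
\]
The element $[\nu]-n[B^L]\in H_L(Z_M,\nu_X^+)$ has zero boundary because $\deg g=n$. Since $\dim\nu_X=L-1$, it determines a unique class $z_M\in H_L(Z_M;\Z)$. In the exact sequence
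\[
\Z=\widetilde K(S^{2L})\to\widetilde K(\Sigma^LZ_M)\to K(\bar\nu\times\R^L)\to\widetilde K(S^{2L-1})=0
\]
every $x\in K(\bar\nu\times\R^L)$ has a lift $\tilde x$. Set
\[
e_M(\tilde x)=\langle\ch\tilde x,\Sigma^Lz_M\rangle\in\Q .
\]
Here $\R^L\times\R^L$ is oriented so that the Bott symbol of index one has Chern character number one. A different lift changes $e_M$ by a multiple of $n$.

\begin{definition}
The \emph{topological index} is $\ind_tx=e_M(\tilde x)\bmod n\in\Q/n\Z$.
\end{definition}

It is independent of the choices. Homotopic choices give homotopy equivalent data, and replacing $L$ by $L+1$ amounts to a double suspension and multiplication by the Bott element.

\begin{proposition}\label{adams}
If $\dim X\le2k$, then $\ind_t$ takes values in $\mu_k^{-1}\Z/n\Z$.
\end{proposition}

\begin{proof}
Embed $(M,\partial M)$ in $(\R^L_+,\R^{L-1})$. The differential of the embedding is homotopic to $\iota$, so there is a collapse map $c:(B^L,\partial B^L)\to(\nu^+,(\nu|_{\partial M})^+)$ taking $[B^L]$ to $[\nu]$. Thus $z_M$ is the image of an integral homology class of
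\[
Z'=B^L\cup_{gc}\nu_X^+\cup_\kappa B^L .
\]
All cells of $\Sigma^LZ'$ except the base point have dimension at least $2q-1$, where $q=L-k$. The pullback of $\tilde x$ vanishes on the $(2q-1)$-skeleton, which is a wedge of odd-dimensional spheres. It therefore comes from the quotient by this skeleton. Adams' theorem \cite{Ad} says that on a $(2q-1)$-connected finite complex the class $\mu_k\ch_{q+k}y$ is integral for every $y\in\widetilde K$. Hence $\mu_ke_M(\tilde x)\in\Z$.
\end{proof}

\textbf{3. Trivial coverings.} We shall need operators that are pseudodifferential in the interior. An elliptic first-order pseudodifferential operator is called \emph{lifted} if its kernel agrees with that of a differential operator $\partial_t+\pi^*A_0$, with $A_0$ self-adjoint, whenever one argument lies in the collar.

\begin{theorem}[Freed--Melrose \cite{FM}]\label{fm}
If $\partial W\to X$ is the trivial $r$-sheeted covering and $P$ is a lifted pseudodifferential operator on $W$, then $\ind(P,\Pi_+)\equiv\ind_t[\sigma(P)]\pmod r$.
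\end{theorem}

Let us compare the definitions. The analytic index in \cite{FM} is taken in weighted spaces on $W$ with cylindrical ends. For a small weight it equals $\ind(P,\Pi_+)$ by separation of variables \cite[\S3]{APS1}.

For the topological index, let $U$ be the union of the open half-space and $r$ disjoint translates of an open ball in $\R^{L-1}$. Embed $W$ in $U$ so that the copies of $X$ are translates of one another. The Freed--Melrose index is the direct image of the symbol in $K(\overline{T^*U})=\Z/r$, a group generated by the Bott symbol of an interior ball (see also \cite{Hi}). The construction of Subsec.~2 applies to $U$ and gives $1$ on this generator. The collapse $Z_U\to Z_W$ induces the direct image and takes $z_U$ to $z_W$. So the two topological indices agree.

\textbf{4. Weights.} Let $N$ be a compact manifold with components $N_j$, possibly of different dimensions, and let $\pi:\partial N\to X$ be a fibration with even-dimensional fibres. A \emph{weight} is a function $w$ on $N$, equal to an integer $w_j$ on $N_j$, such that
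\begin{equation}\label{weight}
\sum_jw_j\,\chi\bigl(\pi^{-1}(x)\cap N_j\bigr)=0\qquad\text{for all }x\in X .
\end{equation}
Then $z_w=\sum w_j[\nu|_{N_j}]$ is a homology class of $\bar\nu^+$ itself. We get a homomorphism
\[
e_w:K(\bar\nu\times\R^L)\to\Q,\qquad e_w(x)=\langle\ch x,\Sigma^Lz_w\rangle .
\]

We compute it for Dirac symbols. Let $\dim X$ be odd. Let $\mathcal E$ be a graded Hermitian Clifford module on $N$ which in the collar equals $\pi^*\mathcal E_0\,\widehat\otimes\,\Lambda(V\otimes\C)$, where $\mathcal E_0$ is a graded Clifford module over $\R\oplus TX$. Clifford multiplication defines a lifted symbol $\sigma_{\mathcal E}$.

Choose a metric connection $\nabla$ on $TN$ and a compatible connection on $\mathcal E$. We require them to be \emph{split}: in the collar they are, respectively, the direct sum and the tensor product of a connection pulled back from $X$ and the connection given by some $\nabla^V$. Let
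\[
\omega=\widehat A(TN,\nabla)\ch(\mathcal E/S)
\]
be the index form \cite[Ch.~4]{BGV}. It is a closed form with values in the orientation bundle. Let $\omega_0$ be the corresponding form of $\mathcal E_0$ on $X$.

\begin{lemma}\label{dirac}
One has $e_w[\sigma_{\mathcal E}]=\int_Nw\,\omega$.
\end{lemma}

\begin{proof}
Take $\iota$ isometric on $V$, and choose metric connections on $\nu$ and $\nu_X$. The complex $\sigma_{\mathcal E}\lambda_\nu$ is Clifford multiplication on $TN\oplus\nu\oplus\nu$. By the Mathai--Quillen formula \cite{MQ}, its Chern character form is
\[
\mathcal U\wedge\omega\wedge\Theta,\qquad\Theta=\widehat A(TN\oplus\nu)^{-2},
\]
where $\mathcal U$ is the Gaussian Thom form. The universal sign is fixed by our orientation convention, as in the index formula on closed manifolds.

Attach $\partial N\times[0,1]$ to $N$. Over this cylinder, give $\pi^*\nu_X$ a metric connection which passes from $\nabla^V\oplus\nabla^\nu$ at the inner end to $\pi^*\nabla^{\nu_X}$ at the outer end. Apply the same formula to $\pi^*(\sigma_0\lambda_{\nu_X})$, and restrict the result to the subbundle $\nu|_{\partial N}\times\R^L$, which has corank $f$. By naturality these forms fit together, and they are pulled back from $\nu_X\times\R^L$ at the outer end. They therefore represent $\ch[\sigma_{\mathcal E}]$.

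The fibre integral of the restricted Thom form is a closed $f$-form $\beta$ on the cylinder. Its integral over $\pi^{-1}(x)\cap N_j$ is the degree of the corresponding part of $g$, that is, $\chi(\pi^{-1}(x)\cap N_j)$. Consequently
\[
e_w[\sigma_{\mathcal E}]=\int w\,\Omega\wedge\Theta,
\]
where the closed form $\Omega$ equals $\omega$ on $N$ and $\beta\wedge\pi^*\omega_0$ on the cylinder.

The form $\Theta$ is a characteristic form of a connection on the trivial bundle $\R^L$. Hence $\Theta=1+d\theta$, where the Chern--Simons form $\theta$ is pulled back from $X$ at the outer end. Stokes' theorem and \eqref{weight} give $\int w\,\Omega\wedge d\theta=0$. Finally, $\beta\wedge\pi^*\omega_0$ has degree at most $f+\dim X$, so its integral over the cylinder vanishes.
\end{proof}

\section{An index theorem for manifolds with weights}

In this section $\pi:\partial N\to X$ is a finite covering and $w$ is a weight, so that $w$ sums to zero over each fibre. All operators preserve the components of $N$.

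\begin{theorem}\label{rational}
Let $P$ be a lifted pseudodifferential operator on $N$, with components $P_j$ and tangential operators $A_j$. Then
\[
\sum_jw_j\bigl(\ind(P_j,\Pi_+)+\eta(A_j)\bigr)=e_w[\sigma(P)].
\]
\end{theorem}

We first extend the left-hand side to all of $K(\overline{T^*N})$.

\textbf{1. The weighted trace.} Let $\widehat N=N\cup\partial N\times(-\infty,0]$. A kernel on $X\times\R$ supported within distance $\delta$ of the diagonal lifts to a kernel near the diagonal of $\partial N\times\R$. We take $\delta$ so small that lifting respects the products of boundedly many factors used below. Call a properly supported pseudodifferential operator on $\widehat N$ \emph{admissible} if its kernel is such a lift outside a compact set.

For an admissible smoothing operator $R$ put
\[
\Tr_wR=\int_{\widehat N}\varphi\,w\,\tr R(y,y),
\]
where $\varphi$ has compact support, equals $1$ on a large compact set, and depends only on $t$ on the end. A lifted density has zero weighted sum over each fibre, so the choice of $\varphi$ is immaterial.

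For admissible $P$ we have $\Tr_w(PR)=\Tr_w(RP)$. Indeed, for $\varphi R$ this is the usual trace property. For $(1-\varphi)R$, both products are lifted everywhere and both traces vanish.

Every lifted elliptic symbol has an admissible quantization $P$ with an admissible parametrix $Q$. One constructs them on $X\times\R$, lifts them, and patches with operators in the interior. Put $R_0=1-QP$, $R_1=1-PQ$ and
\[
\ind_wP=\Tr_wR_0-\Tr_wR_1 .
\]
In a smooth family of pairs $(P,Q)$, the operator $R=\dot Q+Q\dot PQ$ is smoothing, and
\[
\dot R_0=-RP-Q\dot PR_0,\qquad \dot R_1=-PR-R_1\dot PQ,\qquad R_0Q=QR_1 .
\]
By the trace property, $\ind_wP$ is constant. This applies also to families of varying order, with symbols $\sigma|\xi|^s$, viewed in a fixed H\"ormander class. Moreover, $\ind_w$ is additive and vanishes on bundle isomorphisms. It therefore defines a homomorphism $\ind_w:K(\overline{T^*N})\to\C$.

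\textbf{2. Relation to the spectral problem.}

\begin{lemma}\label{spectral}
The left-hand side in Theorem \ref{rational} equals $\ind_w[\sigma(P)]$.
\end{lemma}

\begin{proof}
Extend $P$ to $\widehat N$ as $\partial_t+A$, and choose an admissible parametrix $Q$ which is lifted throughout $t<3/4$. Let $\mathcal P$ be $\partial_t+A$ on $\partial N\times[0,\infty)$ with the condition $\Pi_+u|_{t=0}=0$. For $s>0$ set
\[
Q_s=\int_0^s\mathcal P^*e^{-v\mathcal P\mathcal P^*}dv,\qquad\text{so that}\qquad
1-Q_s\mathcal P=e^{-s\mathcal P^*\mathcal P},\quad 1-\mathcal PQ_s=e^{-s\mathcal P\mathcal P^*}.
\]
These heat kernels are computed explicitly in \cite[\S2]{APS1}.

Take cutoff functions of $t$ with $\varphi_1+\varphi_2=1$, where $\varphi_1=1$ for $t\le1/4$ and $\varphi_1$ is supported in $t\le1/2$. Take $\psi_i=1$ near $\operatorname{supp}\varphi_i$, with $\psi_1$ supported in the collar and $\psi_2=0$ near $\partial N$. Then $\psi_1Q_s\varphi_1+\psi_2Q\varphi_2$ is a parametrix of the spectral problem, and its remainders have kernels smooth up to the boundary. The index is the difference of their traces.

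Write $\alpha(Q)=\tr(1-QP)(y,y)-\tr(1-PQ)(y,y)$. The terms containing $[P,\psi_i]$ vanish on the diagonal, and $[P,\varphi_1]=-[P,\varphi_2]=\varphi_1'$. Hence
\[
\ind(P_j,\Pi_+)=\int_{N_j}\varphi_2\,\alpha(Q)+\int_{N_j}\varphi_1\,\alpha(Q_s)+\int_{N_j}\varphi_1'\,\tr(Q_s-Q)(y,y).
\]
Multiply by $w_j$, sum over $j$, and let $s\to0$.

The first terms give $\ind_wP$, since $\alpha(Q)$ is lifted for $t\le1/2$.

The third terms give $O(s^\infty)$. To see this, note that the kernel of the analogue of $Q_s$ over $X$ is the sum of the kernel of $Q_s$ over the sheets in the second argument. For $t\ge1/4$, the heat kernels agree up to $O(s^\infty)$ with that of the differential operator $-\partial_t^2+A^2$ on the full cylinder. So the contributions of different sheets are $O(s^\infty)$. Thus, up to $O(s^\infty)$, the integrand is a lifted density, and its weighted integral is zero.

By \cite[\S2]{APS1}, the second terms give $\Phi(s)+O(s^\infty)$, where
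\[
\Phi(s)=-\frac12\sum_jw_j\sum_{\lambda\in\operatorname{spec}A_j}\operatorname{sgn}\lambda\;\operatorname{erfc}(|\lambda|\sqrt s),\qquad\operatorname{sgn}0=1 .
\]
It follows that $\Phi(s)=c+O(s^\infty)$ with $c=\sum w_j\ind(P_j,\Pi_+)-\ind_wP$. Put $h=\sum w_j\dim\ker A_j$. Taking residues at $z=0$ in the identity
\[
\int_0^\infty\Bigl(\Phi(s)+\frac h2\Bigr)s^{z-1}ds=-\frac{\Gamma(z+1/2)}{2z\sqrt\pi}\sum_jw_j\,\eta_{A_j}(2z)
\]
gives $c=-\sum w_j\eta(A_j)$.
\end{proof}

\textbf{3. Proof of Theorem \ref{rational}.} We must show that $\ind_w$ and $e_w$ agree on $[\sigma(P)]$. Both take values in $\C$, so we may replace the class by a multiple.

1) Let $\dim N$ be even. For an oriented bundle of even rank over a compact space, the Chern character of the signature symbol is the Thom class times an invertible class. So twisted signature symbols span the rational $K$-group of the bundle. Apply this over the orientation double cover of $\overline N$. The direct image under a double cover is rationally surjective, and it takes Clifford modules to Clifford modules. Thus the symbols $\sigma_{\mathcal E}$ span $K(\overline{T^*N})\otimes\Q$.

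Such a symbol is that of a lifted Dirac operator, defined with a product metric in the collar. For this operator the Atiyah--Patodi--Singer theorem \cite{APS1} reads
\begin{equation}\label{aps}
\ind(P_j,\Pi_+)+\eta(A_j)=\int_{N_j}\omega .
\end{equation}
Lemmas \ref{spectral} and \ref{dirac} now give $\ind_w=e_w$.

2) Let $\dim N$ be odd. The symbol $\sigma_0=i\tau+\sigma(A_0)(\xi)$ is linear in $(\tau,\xi)$. The antipodal map takes it to $-\sigma_0$, which has the same class. But this map acts by $-1$ on the compactly supported rational cohomology of a bundle of odd rank. Hence
\begin{equation}\label{torsion}
\ch[\sigma_0]=0 .
\end{equation}
So $[\sigma_0]$ is torsion, and a multiple of $[\sigma(P)]$ comes from $K(T^*(N\setminus\partial N))$. Such a class is represented by a zero-order operator equal to the identity near the boundary. On it, $\ind_w$ is the weighted sum of the ordinary analytic indices, and $e_w$ is the weighted sum of the topological indices. These agree by the Atiyah--Singer theorem \cite{AS}. \hfill$\square$

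\section{The index defect formula}

\begin{theorem}\label{main}
For every $n$-sheeted covering $\pi:\partial M\to X$ and every lifted operator $D$,
\[
\ind(D,\Pi_+)+\eta(A)-n\,\eta(A_0)=\ind_t[\sigma(D)]\quad\text{in }\R/n\Z .
\]
\end{theorem}

\textbf{1. Bounding a multiple of the base.} We shall compare $M$ with a manifold whose boundary covers $X$ trivially.

\begin{lemma}\label{fill}
There are integers $r,m\ge1$, a compact manifold $W$ whose boundary consists of $r$ copies of $X$, and a lifted pseudodifferential operator $P$ on $W$ with tangential operator $A_0\oplus m(A_0\oplus(-A_0))$ on each copy.
\end{lemma}

\begin{proof}
Since $m$ can be increased and $r$ can be replaced by a multiple, we may assume that $X$ is connected.

1) Let $q=L-d>d$. Consider the bundle over $BO(q)$ whose fibre over a plane $\nu$ is the space of pointed maps $(\nu\times\R^L)^+\to BU$. Let $\mathcal B$ be the product of its total space with $BU(\operatorname{rank}E_0)$. The element $[\sigma_0\lambda_{\nu_X}]$ and the bundle $E_0$ lift the normal Gauss map of $X$ to $\mathcal B$. We claim that the bordism class of this structure has finite order.

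By the Pontryagin--Thom theorem \cite{St} and the rational Hurewicz theorem, the bordism group is rationally $H_{d-1}(\mathcal B;\Q)$ with coefficients twisted by the orientation character. The transfer embeds this group in $H_{d-1}(\mathcal B';\Q)$, where $\mathcal B'$ is the pullback of $\mathcal B$ to $BSO(q)$. It therefore suffices to show that all characteristic numbers of the orientation cover $X'\to\mathcal B'$ vanish.

Let $h$ be the fibre integral of the Chern character of the tautological $K$-class. Its components have degrees congruent to $d$ modulo $2$. They generate the rational cohomology of each component of the fibre $\Omega^{2L-d}BU$, which is $\Z\times BU$ or $U$. By the Leray--Hirsch theorem, in degrees below $q$ the rational cohomology of each component of $\mathcal B'$ is generated by the components of $h$, the Pontryagin classes, and the Chern classes of $E_0$.

If $d$ is even, all these generators have even degree, while $\dim X'$ is odd. If $d$ is odd, then $h$ vanishes on $X'$ by \eqref{torsion}. The other generators come from $X$, and their numbers vanish because the deck involution reverses the orientation of $X'$. This proves the claim.

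We obtain $W$ with $\partial W=rX$, a bundle $E_W$ extending $E_0$, and a class $x\in K(T^*W)$ extending $[\sigma_0]$.

2) Represent $x$ by a symbol $\sigma$ with source $E_W\oplus\C^l$. Over $\partial W$ there are bundles $U,U'$ such that $\sigma\oplus1_U$ is homotopic to $\sigma_0\oplus1_{U'}$. We may take $U$ trivial. Comparing sources shows that $U'$ is then stably trivial, so we may take $U'=\C^{l'}$. Thus $\sigma_0\oplus1_{\C^{l'}}$ extends to an elliptic symbol on $W$.

For large $m$, the bundle $2mE_W$ has $\C^{l'}$ as a direct summand. Hence $\sigma_0\oplus1_{2mE_0}$ extends. So does the homotopic symbol $\sigma_0\oplus m(\sigma_0\oplus(-\sigma_0^*))$. This is the symbol of the prescribed differential operator in the collar. Quantizing an extension and patching gives $P$.
\end{proof}

\textbf{2. Proof of Theorem \ref{main}.} The operator $-D^*$ is lifted, with tangential operator $-A$. We have
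\[
\ind(D,\Pi_+(A))+\ind(-D^*,\Pi_+(-A))=-\dim\ker A=-\eta(A)-\eta(-A),
\]
and $\eta(A_0)+\eta(-A_0)\in\Z$. Also $[\sigma(-D^*)]=-[\sigma(D)]$. So neither side of the formula changes when we add $m(D\oplus(-D^*))$ to $D$. We may therefore assume that the operator $P$ of Lemma \ref{fill} has tangential operator $A_0$.

On $N=M\sqcup W$ take the weight equal to $r$ on $M$ and to $-n$ on $W$. Lift $[\sigma(D\sqcup P)]$ to $\widetilde K(\Sigma^LZ_N)$. The space $Z_N$ contains $Z_M$ and $Z_W$. Let $e_M$ and $e_W$ be the numbers defined by the restrictions of this lift. The cell $B^L$ cancels in $rz_M-nz_W$, so this class equals $z_w$. Theorem \ref{rational} gives
\[
r\bigl(\ind(D,\Pi_+)+\eta(A)\bigr)-n\bigl(\ind(P,\Pi_+)+r\eta(A_0)\bigr)=re_M-ne_W,
\]
that is,
\begin{equation}\label{last}
\ind(D,\Pi_+)+\eta(A)-n\eta(A_0)-e_M=\frac nr\bigl(\ind(P,\Pi_+)-e_W\bigr).
\end{equation}
The right-hand side lies in $n\Z$ by Theorem \ref{fm}. \hfill$\square$

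\section{The values of the invariant}

For $G\subset S_n$, let $\mathcal V_d(G)$ be the set of values of $\tind D$ for all lifted operators on $d$-manifolds whose boundary covering has structure group $G$. Arbitrary coverings correspond to $G=S_n$. Regular coverings correspond to $G$ acting on itself by translations.

By Theorem \ref{main} and Proposition \ref{adams},
\begin{equation}\label{bound}
\mathcal V_d(G)\subset\mu_k^{-1}\Z/n\Z,\qquad k=\lfloor d/2\rfloor .
\end{equation}
This finite set is closed under addition, by taking disjoint unions, so it is a group. For $d=2k$ it contains $1$: add to $M$ a component $\C P^k$ with the Dolbeault operator. Hence
\[
\mathcal V_{2k}(G)=\ell_k(G)^{-1}\Z/n\Z
\]
for some divisor $\ell_k(G)$ of $\mu_k$. Below, $p$ is a prime, $v_p$ is the $p$-adic valuation, and $j=\lfloor k/(p-1)\rfloor$.

\textbf{1. Arbitrary coverings in even dimensions.} Let $Y$ be a finite $2k$-skeleton of $BG$, and let $\gamma$ be the flat permutation bundle of rank $n$ on $Y$. Let $Y_p\to Y$ be the covering associated with a Sylow $p$-subgroup.

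\begin{lemma}\label{sylow}
If $p^c([\gamma]-n)=0$ in $K(Y_p)\otimes\Z_{(p)}$, then $v_p(\ell_k(G))\le c$. In particular, $\ell_k(G)$ divides $\mu_k(G)$.
\end{lemma}

\begin{proof}
Modulo $\Z$ we have $\tind D\equiv\eta(A_0\otimes\pi_!1)-n\eta(A_0)$. By the index theorem for flat bundles \cite[Theorem 5.3]{APS3}, this is, up to sign, the pairing of $[\sigma(A_0)]$ with the class of the flat bundle $\pi_!1$ in $K^{-1}(X;\R/\Z)$. That class is induced from a class in $K^{-1}(Y;\R/\Z)$ whose Bockstein image is $[\gamma]-n$. The Bockstein map is injective, since $H^{\mathrm{odd}}(Y;\R)=0$. So $\ell_k(G)$ divides the order of $[\gamma]-n$ in $K(Y)$.

Pullback to $Y_p$ followed by direct image is multiplication by a bundle of rank prime to $p$. Such a bundle is a unit in $K(Y)\otimes\Z_{(p)}$, so pullback is injective at $p$. This proves the first assertion. If $p\nmid|G|$, then $\gamma$ is trivial on $Y_p$. Together with \eqref{bound}, this gives the second.
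\end{proof}

For lower bounds, let the group $C$ of $p^a$-th roots of unity, $a\ge1$, act by scalars on the ball $B^{2k}\subset\C^k$. Take an invariant metric which is a product near the boundary, and take the spin$^c$ Dirac operator twisted by a character of $C$. For a group acting on the whole manifold, and freely on its boundary, one has
\begin{equation}\label{lef}
\tind D\equiv-\sum_{g\ne1}L(D,g)\pmod n,
\end{equation}
where $L(D,g)$ is the fixed point contribution in the Lefschetz formula (\cite[Proposition 6.2]{SS1}, based on \cite{Do}). So these balls realize the values $-T_b$, where
\[
T_b=\sum_{\zeta\in C,\ \zeta\ne1}\frac{\zeta^b}{(1-\zeta)^k}\in\Q,\qquad b\in\Z .
\]

\begin{lemma}\label{lens}
If $j\ge1$, then $v_p(T_b)\le-j$ for some $b$.
\end{lemma}

\begin{proof}
Since $j(p-1)\le k$, the number $T=\sum_{\zeta\ne1}(1-\zeta)^{-j(p-1)}$ is an integer combination of the $T_b$. Work modulo the prime ideal over $p$ in the cyclotomic ring. If $\zeta$ has order $p$, then $p=\prod_{i=1}^{p-1}(1-\zeta^i)$, and so $p/(1-\zeta)^{p-1}\equiv(p-1)!\equiv-1$. If $\zeta$ has larger order, then $v_p(1-\zeta)<1/(p-1)$, and so $p/(1-\zeta)^{p-1}\equiv0$. Hence $p^jT\equiv(-1)^j(p-1)\not\equiv0$.
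\end{proof}

\begin{theorem}\label{even}
For all $k,n\ge1$ one has $\ell_k(S_n)=\prod_{p\le n}p^{\lfloor k/(p-1)\rfloor}$.
\end{theorem}

\begin{proof}
Lemma \ref{sylow} gives the upper bound. Let $p\le n$ and $j\ge1$. Take $|C|=p$ and $X=S^{2k-1}/C$, and choose $b$ as in Lemma \ref{lens}. The complex bordism groups of $\C P^\infty$ vanish in odd degrees \cite{St}. So $X$, with its line bundle, bounds a stably complex manifold $W$.

Let $M$ be the union of the ball and $n-p$ copies of $W$, with the twisted Dirac operators. Its boundary is an $n$-sheeted covering of $X$. The trivial sheets cancel in $\eta(A)-n\eta(A_0)$, so $\tind D\equiv-T_b$ modulo $\Z$. Thus $p^j$ divides $\ell_k(S_n)$.
\end{proof}

\begin{remark}
For $k\ge2$, every value is attained with $M$, $\partial M$ and $X$ connected. Indeed, all the examples above are spin$^c$ Dirac operators. Attach $1$-handles to $X\times[0,1]$ and extend the covering so that the new base is connected and has monodromy $S_n$. Gluing the covering of this cobordism to $M$ leaves $\tind D$ unchanged, by \eqref{aps}. So do connected sums in the interior of $M$.
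\end{remark}

\textbf{2. Regular coverings with a given group.}

\begin{theorem}\label{regular}
Let $G$ act on itself by translations, and put
\[
\ell'=\mu_k(G)\big/\gcd\bigl(\mu_k(G),|G|/\exp G\bigr).
\]
Then $\ell'\mid\ell_k(G)\mid\mu_k(G)$. If all Sylow subgroups of $G$ are abelian, then $\ell_k(G)=\ell'$.
\end{theorem}

\begin{proof}
Let $p$ divide $|G|$, and let $H$ be a Sylow $p$-subgroup, of order $p^m$ and exponent $p^a$. Then $c=v_p(\ell')=\max(0,j-m+a)$. Take a cyclic subgroup $C$ of order $p^a$ and put $M=G\times_CB^{2k}$. This gives the values $-[G:C]T_b$ modulo $\Z$. By Lemma \ref{lens}, $v_p(\ell_k(G))\ge c$. The bound $\mu_k(G)$ is Lemma \ref{sylow}.

Now suppose that $H=\prod C_i$, with $C_i$ cyclic of order $n_i=p^{a_i}$. Let $I$ be the augmentation ideal of $R(H)\otimes\Z_{(p)}$, and let $J=(p)+I^{p-1}$. Let $1+x_i$ be a faithful character of $C_i$. The regular representation of $C_i$ is
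\[
\rho_i=n_iu_i(x_i),\qquad u_i(x)=\frac{(1+x)^{n_i}-1}{n_ix}=\sum_{h\ge0}\binom{n_i-1}{h}\frac{x^h}{h+1}.
\]
The coefficient of $x^h$ in $u_i$ has valuation at least $-v_p(h+1)\ge-\lfloor h/(p-1)\rfloor$. Since $n_iu_i$ has integer coefficients, it follows that $\rho_i\in J^{a_i}$.

The coefficients of the power series $1/u_i$ also have valuation at least $-\lfloor h/(p-1)\rfloor$. So, for $b\ge0$, the part $u'$ of $p^b/u_i$ of degree less than $(b+1)(p-1)$ is $p$-integral. We have $u'(x_i)\rho_i\equiv p^bn_i$ modulo $I^{(b+1)(p-1)}$. On the other hand, $x_i\rho_i=0$ gives $u'(x_i)\rho_i=p^b\rho_i$. Thus $p^b(\rho_i-n_i)\in I^{(b+1)(p-1)}$ for all $b\ge0$, and therefore
\[
J^b(\rho_i-n_i)\subset I^{(b+1)(p-1)} .
\]
Replacing the factors one at a time, we obtain
\[
p^c\Bigl(\prod\rho_i-\prod n_i\Bigr)\in\sum_iJ^{c+m-a_i}(\rho_i-n_i)\subset I^{(j+1)(p-1)}\subset I^{k+1}.
\]
Elements of $I$ have skeletal filtration at least $2$ in $K(Y_p)\otimes\Z_{(p)}$, and $\dim Y_p\le2k$. So $I^{k+1}$ maps to zero. On $Y_p$, the bundle $\gamma$ is a multiple of the bundle defined by $\prod\rho_i$. Lemma \ref{sylow} now gives $v_p(\ell_k(G))\le c$.
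\end{proof}

The hypothesis on Sylow subgroups cannot be dropped. For the quaternion group $Q_8\subset SU(2)$ acting on $B^4$, formula \eqref{lef} gives $-(\frac14+\frac62)=-\frac{13}4$. Thus $\ell_2(Q_8)=4$, while $\ell'=2$.

\textbf{3. Odd dimensions.}

\begin{theorem}\label{odd}
For $k\ge1$ and $n\ge2$, the group $\mathcal V_{2k+1}(S_n)$ is generated by $n/2^{k+1}$ if $n$ is even and by $n/2^k$ if $n$ is odd.
\end{theorem}

\begin{proof}
For a differential operator in odd dimension, the heat expansion has no constant term. So $\ind(D,\Pi_+)+\eta(A)=0$ by \cite[Theorem 3.10]{APS1}, and $\tind D=-n\eta(A_0)$.

The main theorem of \cite{SS3} applies to $A_0$, whose order is odd while $\dim X$ is even. It expresses $2\eta(A_0)$ modulo $\Z$ as the bilinear linking pairing of $[\sigma(A_0)]$ with $1-[o]\in\operatorname{Tor}K(X)$, where $o$ is the complexified orientation bundle. The class $1-[o]$ is induced from $\widetilde K(\R P^{2k})=\Z/2^k$. Hence $2^{k+1}\eta(A_0)\in\Z$. If $n$ is odd, \eqref{bound} improves this to $2^k\eta(A_0)\in\Z$. These are the required upper bounds.

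For the lower bounds, take the Dirac operator on $B^{2k+1}$, with a rotation-invariant metric which is a product near the boundary. It commutes with the antipodal map when this map acts by $+1$ on the fibres of the source bundle and by $-1$ on those of the target. The Lefschetz contribution of the origin is $2\cdot2^k/2^{2k+1}=2^{-k}$. By \eqref{lef}, the tangential operator $A_1$ on $\R P^{2k}$ has $\eta(A_1)\equiv2^{-k-1}$ modulo $\Z$, in agreement with \cite{Gi2}.

For even $n$, take $n/2$ such balls over $X=\R P^{2k}$. The value is $-n/2^{k+1}$.

For odd $n\ge3$, let $X$ consist of three copies of $(\R P^{2k},A_1)$ and one copy of $(\R P^{2k},-A_1)$. Join each of the first three copies to the fourth by a cylinder with the operator $\partial_t+A_1$. Add $(n-1)/2$ balls over each of the first three copies, and $(n-3)/2$ balls with the adjoint operator over the fourth. The covering has $n$ sheets, and $\eta(A_0)\equiv2^{-k}$ modulo $\Z$. The value is $-n/2^k$.
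\end{proof}

\section{Fibred boundaries}

\textbf{1. The class of operators.} Let $\pi:\partial M\to X$ be a fibre bundle with $\dim X=2k-1$, whose fibres have even dimension $f$ and Euler characteristic $n\in\Z$. The case $n=0$ is allowed. Let $\mathcal E$ be a Clifford module on $M$ with split connections, as in Subsec.~1.4. We use the Levi-Civita connection on $X$, and take for $\nabla^V$ the vertical projection of the Levi-Civita connection of $\partial M$. Let $A_0$ be the tangential operator of the Dirac operator of $\mathcal E_0$ on $\R\times X$.

Choose metrics $g_\varepsilon$ on $M$ which equal $dt^2+\varepsilon^{-2}\pi^*g_X+g_V$ in the collar, $g_1$ being the given metric. Transport the Levi-Civita connection of $g_\varepsilon$ to $(TM,g_1)$ by the positive self-adjoint isometry, and call the result $\nabla^\varepsilon$. Add the spinor lift of $\nabla^\varepsilon-\nabla$ to the connection of $\mathcal E$. This leaves $\ch(\mathcal E/S)$ unchanged and defines a Dirac operator $D_\varepsilon$ on $(M,g_\varepsilon)$, with tangential operator $A_\varepsilon$.

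\textbf{2. The defect formula.}

\begin{theorem}\label{fibred}
The limit below exists, and
\[
\lim_{\varepsilon\to0}\bigl(\ind(D_\varepsilon,\Pi_+)+\eta(A_\varepsilon)\bigr)-n\,\eta(A_0)=\ind_t[\sigma_{\mathcal E}]\quad\text{in }\R/n\Z .
\]
For fixed $k\ge1$, even $f\ge2$ and $n\in\Z$, the set of values is exactly $\mu_k^{-1}\Z/n\Z$.
\end{theorem}

\begin{proof}
1) By \eqref{aps}, the expression under the limit is $\int_M\widehat A(TM,\nabla^\varepsilon)\ch(\mathcal E/S)$. It differs from $\int_M\omega$ by a Chern--Simons integral over $\partial M$. The Koszul formula gives $\nabla^\varepsilon-\nabla=O(\varepsilon)$ on $\partial M$, with all derivatives (cf.\ \cite[\S4]{BC}). So the limit is $\int_M\omega$.

2) We next find a manifold $W$ with $\partial W=rX$ over which $\mathcal E_0$ extends as a graded Clifford module. We may treat the components of $X$ separately. Take $L$ even. The complex Clifford algebra of $\R^L=(\R\oplus TX)\oplus\nu_X$ is a graded matrix algebra. Hence graded modules over the tangential Clifford bundle correspond to graded modules over the normal one.

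A module of the latter kind is a lift of the structure group of $\nu_X$ to a compact Lie group, namely the group of pairs consisting of an orthogonal map and an even unitary map of the module covering it. The classifying space of a compact Lie group has no odd rational homology, also with coefficients twisted by a sign character. Since $\dim X$ is odd, the Pontryagin--Thom argument of Lemma \ref{fill} provides $W$.

Let $P$ be a Dirac operator on $W$ of product type, with tangential operator $A_0$ on each copy of $X$. The numbers $r$ on $M$ and $-n$ on $W$ satisfy \eqref{weight}. Lemma \ref{dirac} and \eqref{aps} give
\[
r\int_M\omega-n\bigl(\ind(P,\Pi_+)+r\eta(A_0)\bigr)=re_M-ne_W .
\]
The formula now follows from Theorem \ref{fm}, exactly as in \eqref{last}.

3) By Proposition \ref{adams}, the values lie in $\mu_k^{-1}\Z/n\Z$. They form a group, by disjoint union and reversal of the grading. This group contains $1$, since closed components may be added to $M$.

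For a prime $p\le k+1$, take the lens space $X$, the ball and the manifold $W$ from the proof of Theorem \ref{even}. Choose closed $f$-manifolds $F_1,F_2$ with $\chi(F_1)=1$ and $\chi(F_2)=n-p$. Put
\[
M=(B^{2k}\times F_1)\sqcup(W\times F_2),
\]
with the products of the Dirac and Euler operators. The fibre of $\partial M\to X$ has Euler characteristic $n$. By the Gauss--Bonnet theorem and \eqref{aps}, the value is
\[
\int_{B^{2k}}\omega+(n-p)\int_W\omega-n\eta(A_0)\equiv-T_b\pmod\Z .
\]
Its denominator is divisible by $p^{\lfloor k/(p-1)\rfloor}$, by Lemma \ref{lens}. This holds for every prime dividing $\mu_k$, which completes the proof.
\end{proof}

\end{document}
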